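\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Calabi's surfaces are not locally extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Calabi proposed two singular flat metrics of genus 3 as local maxima
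of the systolic ratio. We prove that neither is a local maximum. Both
are improved by perturbing the closed $1$-forms which calibrate their
systolic loops. On the Fermat quartic, a flat deformation suffices. On
the Klein quartic, we construct the perturbation on a companion torus
and transplant it to the surface. The $j$-invariant of the torus then
determines the sign of the second variation.
\end{abstract}

\maketitle

\tableofcontents

\section{Systolic ratio and Calabi's surfaces}

Let $\G$ be a Riemannian metric, possibly with conical singularities, on
a closed surface which is not a sphere. Its systole, $\sys(\G)$, is the
length of a shortest noncontractible loop, and its systolic ratio is
\begin{equation}
\SR(\G)=\frac{\sys(\G)^2}{\area(\G)}.
\end{equation}
On the torus, C.~Loewner showed that the largest ratio is $2/\sqrt3$,
and that it is attained by a flat metric tiled by equilateral triangles,
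see \cite{Pu}. The maxima for the projective plane and the Klein bottle
were found in \cite{Pu,Bav}. M.~Katz and S.~Sabourau \cite{KS1} extended
Loewner's bound to hyperelliptic surfaces, and it is now known in every
positive genus \cite{CV,Li}. General references are \cite{Gr,CK}.

E.~Calabi \cite{Ca} developed a variational theory of extremal metrics,
and exhibited two surfaces of genus 3 which, like Loewner's torus, are
tiled by equilateral triangles and covered three times by bands of
systolic loops. The first one, $X_F$, has 32 triangles and is conformal
to the Fermat quartic. The second one, $X_K$, has 56 triangles and is
conformal to the Klein quartic. Their ratios are
\begin{equation}
\SR(X_F)=\frac{9}{8\sqrt3}\approx0.6495,\qquad
\SR(X_K)=\frac{8}{7\sqrt3}\approx0.6598.
\end{equation}

\begin{definition}
A metric $\G_0$ is \emph{locally extremal} if there is a $\delta>0$ such
that $\SR(\G)\le\SR(\G_0)$ whenever
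$(1-\delta)\G_0\le\G\le(1+\delta)\G_0$.
\end{definition}

\begin{question}\label{q}
Calabi suggested that both surfaces are local maxima of the systolic
ratio, or at least stationary points, and $X_K$ has been conjectured to
be both a local and a global maximum, see \cite{Ca,CK}. Are $X_F$ and
$X_K$ locally extremal?
\end{question}

The closest earlier result is due to Sabourau \cite{Sa3}, who proved
that both surfaces are critical with respect to a class of metric
variations which he calls slow. For the shortest closed geodesic on the
sphere, the analogous question about the doubled equilateral triangle
has an affirmative answer \cite{Bal,Sa2}. In genus 2, on the other hand,
no singular flat metric is a global maximum \cite{Sa1}. The surface
$X_K$ is recorded in \cite{AM,KS2} as the best known example in genus 3.

We answer Question~\ref{q} in the negative, cf.\ Theorem~\ref{main}.

\begin{theorem}\label{intro}
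Neither $X_F$ nor $X_K$ is locally extremal. The systolic ratio of each
can be increased by an arbitrarily $C^\infty$-small change of the
metric, supported away from the conical singularities.
\end{theorem}

The gain is of second order, so there is no conflict with \cite{Sa3}. We
do not determine the optimal ratio in genus 3.

The description of a metric by three closed $1$-forms of unit norm is
Calabi's \cite{Ca}, see also \cite{Br,NZ}. The Hermitian form expressing
the area of a deformed flat surface appears in Thurston \cite{Th}. The
main device for $X_K$ resembles one in \cite{KS1}: one passes to a
spherical quotient, solves an extremal problem on a \emph{companion
torus} ramified over four points of that sphere, and transplants the
solution. In \cite{KS1} the transplanted object is a short loop. Here it
is a $1$-form of least energy.

The two surfaces and their systolic loops are described in
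Section~\ref{two}. In Section~\ref{three} we give a more precise form of
the theorem, compute the second variation of the area, and treat $X_F$.
The case of $X_K$ occupies Section~\ref{four}.

\section{Bands and systolic loops}\label{two}

Both surfaces are oriented and glued from equilateral triangles of unit
side. We write $\G_0$ for the resulting metric. At least seven triangles
meet at each vertex, so that $\G_0$ is nonpositively curved.

\begin{definition}
An oriented edge path is \emph{straight} if it leaves exactly three
triangles on its left at each vertex. Every oriented edge lies on a
unique closed straight path, called a \emph{straight loop}. The
triangles on the left of a straight loop form an immersed flat cylinder
of height $\sqrt3/2$, called a \emph{band}.
\end{definition}

The surface $X_F$ has twelve vertices $P_a,Q_b,R_c$, where
$a,b,c\in\Z/4$. Two vertices are joined by an edge when their letters
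differ. The oriented faces are
\[
(P_a,Q_b,R_c)\ \text{ for } a+b+c=0,\qquad
(P_a,R_c,Q_b)\ \text{ for } a+b+c=1.
\]
Eight faces meet at each vertex. The straight loops are the $3$-cycles
$P_aQ_bR_c$ with $a+b+c\in\{2,3\}$, suitably oriented.

The surface $X_K$ has 24 vertices, namely the nonzero vectors of
$\F_7^2$ taken up to sign. Two vertices are joined when their
determinant is $\pm1$, and the faces are the $3$-cycles of this graph.
The neighbours of $\pm(1,0)$ are the seven vertices $\pm(k,1)$, in
cyclic order. The group $\mathrm{PSL}_2(\F_7)$ acts simply transitively
on oriented edges. The vertices of a straight path can be represented by
vectors satisfying $v_{k+1}=3v_k-v_{k-1}$. This gives $v_{k+4}=-v_k$, so
that straight loops have four edges.

We set $\ell=3$ for $X_F$ and $\ell=4$ for $X_K$. The systoles were
computed by Calabi. We include a proof, as we need the list of all
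systolic loops.

\begin{lemma}\label{systoles}
We have $\sys(\G_0)=\ell$. Every systolic loop is a closed geodesic of a
band, parallel to its boundary.
\end{lemma}

\begin{proof}
The core of a band is a closed geodesic, hence noncontractible. Thus a
systolic loop $\gamma$ has length at most $\ell$. Sliding it parallel to
itself, we obtain a homotopic loop of the same length made of segments
joining vertices.

Such a segment develops to a vector $m+ne^{i\pi/3}$ with integers
$m,n\ge0$. It is homotopic to a path of $m+n$ edges. Indeed, either it
follows edges, or one can join the left endpoints of the successive
edges of the third direction which it crosses. Since
\[
m+n\le\tfrac{2}{\sqrt3}\sqrt{m^2+mn+n^2}
\qquad\text{and}\qquad \tfrac{2}{\sqrt3}\,\ell<\ell+1,
\]
the loop $\gamma$ is homotopic to a closed path of at most $\ell$ edges.

Such a path is either contractible or, up to orientation, a straight
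loop. For $X_F$ this is clear from the list of $3$-cycles. For $X_K$,
every $3$-cycle bounds a face. Two distinct neighbours of a vertex have
exactly two common neighbours, as one sees by solving two linear
equations. A $4$-cycle is therefore determined by two consecutive edges.
If these enclose one or two triangles, the cycle bounds a pair of
adjacent faces. If they enclose three, it is a straight loop.

Hence $\gamma$ is homotopic to the core of a band. By the flat strip
theorem \cite[II.2.13]{BH}, suitable lifts of the two loops bound a flat
strip. The strip cannot cross the boundary of the band, because the
outer angle at each vertex of that boundary exceeds $\pi$.
\end{proof}

\section{Second variation and the Fermat surface}\label{three}

\begin{theorem}\label{main}
Let $(X,\G_0)$ be $X_F$ or $X_K$. There exist $c>0$ and a smooth family
of metrics $\G_t$, agreeing with $\G_0$ on a fixed neighbourhood of the
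vertices, such that for all small $t$ we have
\[
\sys(\G_t)\ge\sys(\G_0),\qquad \area(\G_t)\le\area(\G_0)-ct^2 .
\]
\end{theorem}

Theorem~\ref{intro} is an immediate consequence. We first set up a
family of deformations which serves for both surfaces.

Let $\omega=e^{2\pi i/3}$. By a \emph{chart} we mean an orientation
preserving local isometry $z$ from the complement of the vertices to
$\C$, in which the edges are parallel to $1,\omega,\omega^2$. Changes of
chart have the form $z'=\mu z+\mathrm{const}$ with $\mu^6=1$.

\begin{definition}
A \emph{variation} $(\zeta,\eta)$ assigns to each chart a complex
$1$-form $\zeta$ and a real $1$-form $\eta$. Both are smooth, closed,
and zero near the vertices, and they transform by
\[
\zeta'=\mu\zeta,\qquad \eta'=\mu^3\eta .
\]
\end{definition}

Given a variation, consider the closed real forms
\begin{equation}\label{theta}
\theta_k^t=\re\bigl(\omega^{-k}(dz+t\zeta)\bigr)+t\eta,\qquad k=0,1,2.
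\end{equation}
A change of chart permutes them up to sign. For small $t$ there is a
unique metric $\G_t$ in which all three have unit norm, since at $t=0$
these are three independent linear conditions on the inverse metric. It
depends smoothly on $t$, and equals $\G_0$ near the vertices and for
$t=0$.

For an edge $e$, choose a chart in which $e$ is the segment $[0,1]$, and
put
\[
\eps(e)=\int_0^1\zeta\in\C,\qquad n(e)=\int_0^1\eta\in\R .
\]
The other such chart, $1-z$, gives the same numbers. Let $T$ be a face
with sides $e_0,e_1,e_2$ in positive cyclic order, and write
$\eps_k=\eps(e_k)$. By Stokes' theorem,
\begin{gather}
\eps_0+\omega\eps_1+\omega^2\eps_2=0,\label{rel1}\\
n(e_0)+n(e_1)+n(e_2)=0.\label{rel2}
\end{gather}
We set
\begin{equation}\label{h}
h(T)=\tfrac29\,|\eps_0+\eps_1+\eps_2|^2
-\tfrac13\bigl(|\eps_0|^2+|\eps_1|^2+|\eps_2|^2\bigr).
\end{equation}

\begin{lemma}\label{realize}
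Every function $\eps$ on the edges which satisfies \eqref{rel1} on all
faces arises from a form $\zeta$ as above.
\end{lemma}

\begin{proof}
Let $\zeta_0$ be the form which is constant on each face and has the
prescribed edge integrals. On the open star of a vertex $v$, let $f_v$
be the primitive of $\zeta_0$ vanishing at $v$. It is continuous and
transforms like $\zeta$. Choose a smooth partition of unity
$(\varphi_v)$ subordinate to the open stars, with $\varphi_v=1$ near
$v$, and put
\[
\zeta=\zeta_0-d\Bigl(\sum_v\varphi_vf_v\Bigr)=-\sum_vf_v\,d\varphi_v .
\]
This form is closed and has the same edge integrals as $\zeta_0$. It
vanishes near the vertices. It is smooth because $\sum d\varphi_v=0$ and
the differences $f_v-f_{v'}$ are locally constant in a chart.
\end{proof}

\begin{definition}
A variation is \emph{balanced} if every straight loop $\Gamma$ satisfies
\begin{equation}\label{bal}
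\sum_{e\in\Gamma}\bigl(\re\eps(e)+n(e)\bigr)=0 .
\end{equation}
\end{definition}

\begin{proposition}\label{second}
For a balanced variation and small $t$, we have $\sys(\G_t)\ge\ell$ and
$\area(\G_t)=\area(\G_0)+Dt^2+O(t^3)$, where
\begin{equation}\label{D}
D=\frac{\sqrt3}{4}\sum_Th(T)+3\int_X|\eta|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We begin with the systole. Lift a band to a strip in the universal
cover, and develop the strip horizontally. Let $U$ be its
$\delta$-neighbourhood, where $\delta$ is so small that $\zeta$ and
$\eta$ vanish within distance $2\delta$ of the vertices. The set $U$
consists of the strip, of thin rectangles along its boundary edges, and
of circular sectors at the vertices, between consecutive rectangles.

The chart extends over the rectangles. On the strip and the rectangles,
let $f$ be a primitive of $\theta_0^t$. The two radii bounding a sector
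are vertical in the chart, and $\theta_0^t=\re dz$ there. Thus $f$ is
constant on these radii, and we extend it by this constant over the
sector. The resulting function on $U$ is locally $1$-Lipschitz for
$\G_t$. By \eqref{bal}, it increases by exactly $\ell$ under the deck
translation of the strip. Hence every loop which is uniformly
$\delta$-close to a systolic loop of the band has $\G_t$-length at least
$\ell$.

Suppose that $\sys(\G_t)<\ell$ along a sequence $t\to0$. A subsequence
of the corresponding systolic loops converges uniformly to a
noncontractible loop of $\G_0$-length at most $\ell$. By
Lemma~\ref{systoles}, the limit is a systolic loop of a band. This
contradicts the preceding paragraph.

We turn to the area, and first compare $\G_t$ with the flat metric
$|dz+t\zeta|^2$. In an orthonormal coframe of the latter we have
$\theta_k^t=u_k+v$, where $v=t\eta$ and the $u_k$ are unit vectors at
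mutual angles $2\pi/3$. Write the inverse of $\G_t$ as
$I+S_1+S_2+O(|v|^3)$, with $S_m$ of degree $m$ in $v$. The unit norm
conditions give
\[
\langle S_1u_k,u_k\rangle=-2\langle u_k,v\rangle,\qquad
\langle S_2u_k,u_k\rangle=-|v|^2-2\langle S_1u_k,v\rangle .
\]
Now $\sum u_k=0$ and $\sum\langle Su_k,u_k\rangle=\frac32\tr S$, so that
$\tr S_1=0$ and $\tr S_2=-2|v|^2$. Summing the squares of the first
equations shows that $S_1$ has eigenvalues $\pm2|v|$. The inverse metric
therefore has determinant $1-6|v|^2+O(|v|^3)$, and
\[
\area(\G_t)=\area\bigl(|dz+t\zeta|^2\bigr)+3t^2\int_X|\eta|^2+O(t^3).
\]

The area of a face for $|dz+t\zeta|^2$ is the signed area enclosed by
the image of its boundary under a primitive of $dz+t\zeta$. We may
replace the three curved sides by their chords, since the errors made on
the two sides of an edge cancel. By \eqref{rel1}, we can write
$\eps_k=\alpha+\beta\omega^k$. The triangle of chords has sides
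$\omega^k(1+t\eps_k)$, so it is the image of the face under
$z\mapsto(1+t\alpha)z+t\beta\bar z$. Its area is
\[
\tfrac{\sqrt3}{4}\bigl(|1+t\alpha|^2-t^2|\beta|^2\bigr)
=\tfrac{\sqrt3}{4}\bigl(1+2t\re\alpha+t^2h(T)\bigr).
\]
The terms linear in $t$ add up to a multiple of $\sum_e\re\eps(e)$.
Summing \eqref{rel2} over the faces gives $\sum_en(e)=0$. Summing
\eqref{bal} over the straight loops then gives $\sum_e\re\eps(e)=0$, and
the proposition follows.
\end{proof}

It therefore suffices to find a balanced variation with $D<0$.

\begin{proof}[Proof of Theorem~\ref{main} for $X_F$]
Take $\eta=0$ and
\[
\eps(P_aQ_b)=(-1)^{a+b}\,i\sqrt3,\qquad
\eps(Q_bR_c)=-(-1)^c,\qquad \eps(R_cP_a)=(-1)^c .
\]
On every face, the values in positive order are $\pm(i\sqrt3,-1,1)$.
Relation \eqref{rel1} holds because $\omega-\omega^2=i\sqrt3$, and
Lemma~\ref{realize} provides $\zeta$. The real parts add up to zero on
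every $3$-cycle, so the variation is balanced. Each of the 32 faces has
$h(T)=\frac23-\frac53=-1$. Thus $D=-8\sqrt3<0$.
\end{proof}

\section{Proof of Theorem~\ref{main} for the Klein surface}\label{four}

Let $X=X_K$. This time we will use $\eta$ to lengthen some straight
loops and shorten others, and $\zeta$ to restore their lengths. The
first term of \eqref{D} then becomes negative, at the cost of the energy
of $\eta$. The plan is to minimize that energy on a torus.

Fix a subgroup $H\cong S_4$ of $\mathrm{PSL}_2(\F_7)$. It acts simply
transitively on the 24 vertices. Each of its four subgroups of order 3
rotates two faces, and each of its nine involutions flips four edges.
The quotient $X/H$ is therefore made of two triangles $A,B$ and of the
quotient of a triangle $C$ by a rotation of order 3. Two pairs of sides
are glued together. The three remaining sides are folded at their
midpoints, which we call the \emph{fold points}.

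The quotient is connected and the piece $C$ has only one side, so the
pieces form a chain, say $C,B,A$. In particular, $X/H$ is a sphere.
After reversing the orientation if necessary, we can number the five
orbits of edges so that the sides, in positive order, have types
\begin{equation}\label{faces}
C=(1,1,1),\qquad B=(1,2,3),\qquad A=(3,4,5).
\end{equation}
The folded types are $2,4,5$. There are 24 faces of type $A$, 24 of type
$B$, and 8 of type $C$.

\begin{lemma}\label{loops}
Every straight loop has type $(1,3,2,5)$, $(1,4,1,4)$ or $(3,3,3,3)$.
\end{lemma}

\begin{proof}
By \eqref{faces}, the edges around a vertex occur in the cyclic order
\[
1,\ 1',\ 2,\ 3,\ 4,\ 5,\ 3',
\]
where a prime distinguishes the two ends of an edge which is not folded.
A straight path arriving along one of these leaves along the third one
after it. The successive ends of arrival thus form the cycles
$1\to3'\to2\to5\to1$, $\;1'\to4\to1'$ and $3\to3$.
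\end{proof}

Let $\hat X\to X$ be the double cover on which the faces can be coloured
black and white, adjacent faces having opposite colours. It is ramified
at the vertices. A chart selects a sheet of $\hat X$, namely the one on
which the faces with positively oriented sides $1,\omega,\omega^2$ are
white. Forms obeying the rule $\eta'=\mu^3\eta$ are thus the same as
forms on $\hat X$ which are odd under the deck involution. The action of
$H$ lifts to a colour preserving action on $\hat X$.

\begin{definition}
The \emph{companion torus} of $X$ is $\T=\hat X/H$. It is the double
cover of the sphere $X/H$ ramified at four points: the vertex and the
three fold points.
\end{definition}

An odd closed form $\eta$ on $\T$, vanishing near the vertex, pulls back
under the holomorphic map $\hat X\to\T$ of degree 24. We keep the name
$\eta$ for the form so transplanted to $X$. By conformal invariance,
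\begin{equation}\label{energy}
\int_X|\eta|^2=12\int_\T|\eta|^2 .
\end{equation}
Write $n_1,\dots,n_5$ for its numbers $n(e)$ on the five types of edges.
In $X/H$, the edges of types 2 and 5 are arcs from the vertex to two
other ramification points, with no other point in common. Their
preimages form a basis of $H_1(\T;\Z)$, and $a=n_2$, $b=n_5$ are the
periods of $\eta$ on this basis. By \eqref{rel2} and \eqref{faces},
\begin{equation}\label{n}
(n_1,n_2,n_3,n_4,n_5)=(0,\ a,\ -a,\ a-b,\ b).
\end{equation}

Let $N(a,b)$ be the energy of the harmonic form on $\T$ with periods
$a,b$. To estimate this quadratic form, we need the conformal type of
$\T$.

\begin{lemma}\label{tau}
The torus $\T$ is conformally or anticonformally equivalent to
$\C/(\Z+\tau\Z)$, where $\tau=x+iy$ satisfies
\[
0.43<x<0.435,\qquad 1.345<y<1.35 .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\frac12(1+i\sqrt7)$, so that $\lambda^2=\lambda-2$, and let
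\[
\Phi(s)=s\,(s^2+7\lambda s+7\lambda-21)^3 .
\]
This is a form of Klein's resolvent of degree seven \cite{Kl,El}.
Expanding both sides, one checks that
\begin{gather*}
\Phi(s)-1728=(s^2+4\lambda s+\lambda-3)^2\,p(s),\\
p(s)=s^3+13\lambda s^2+(46\lambda-111)s-27(5\lambda+2).
\end{gather*}
Both quadratic factors have distinct nonzero roots, and these account
for all finite critical points of $\Phi$. So the ramification of $\Phi$
has type $(3,3,1)$ over $0$, type $(2,2,1,1,1)$ over $1728$, and type
$(7)$ over $\infty$.

Identify $X/\mathrm{PSL}_2(\F_7)$ with the Riemann sphere, sending the
face centre, the edge midpoint and the vertex to $0$, $1728$ and
$\infty$. Pulling back its flat structure by $\Phi$, we obtain a sphere
made of two triangles and a third of a triangle, with three folded
sides. As we saw in deriving \eqref{faces}, such a sphere is unique up
to reflection. Hence it is isometric to $X/H$, with the vertex at
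$\infty$ and the fold points at the roots of $p$. Up to complex
conjugation, $\T$ is the curve $r^2=p(s)$.

Write $p=s^3+c_2s^2+c_1s+c_0$. Then $c_2^2-3c_1=31\lambda-5$, and the
discriminant of $p$ is $\Delta=112(31\lambda-5)$. Therefore the
$j$-invariant of the curve is
\[
j_0=\frac{256\,(c_2^2-3c_1)^3}{\Delta}=\frac{16}{7}(31\lambda-5)^2
=-3592+744\,i\sqrt7 .
\]

Recall that $j(\tau)=q^{-1}+744+\rho(q)$, where $q=e^{2\pi i\tau}$ and
$\rho$ is a power series with positive coefficients and no constant
term. Since $j(i)=1728$, for $|q|\le e^{-2\pi}$ we have
\[
|\rho(q)|\le(984-e^{2\pi})\,e^{2\pi}|q|\le241000\,|q| .
\]
The number $w_0=j_0-744$ satisfies
\[
4761<|w_0|<4762,\qquad 0.4321<\tfrac1{2\pi}\arg w_0<0.4323 .
\]
As $241000/4709<52$, the map $w\mapsto w_0-\rho(1/w)$ sends the disc
$|w-w_0|\le52$ into itself. It has a fixed point $w$, and $q=1/w$ solves
the equation $j=j_0$. We have $4709<|w|<4814$, and
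$\frac1{2\pi}\arg w$ differs from $\frac1{2\pi}\arg w_0$ by less than
$0.0018$. The numbers $x=\frac1{2\pi}\arg w$ and
$y=\frac1{2\pi}\log|w|$ therefore satisfy the stated bounds, and
$j(-x+iy)=j_0$.
\end{proof}

Lemma~\ref{tau} does not say how our basis of $H_1(\T;\Z)$ sits in the
lattice $\Z+\tau\Z$. A rough comparison supplies what we need.

\begin{lemma}\label{N}
We have $N(2,3)<8.81$.
\end{lemma}

\begin{proof}
Consider the closed form on $\T$ which is constant on each triangle and
has the edge integrals \eqref{n}. It vanishes on the pieces of type $C$.
On an equilateral triangle, its energy is $\frac1{2\sqrt3}$ times the
sum of the squares of the three edge integrals. The torus contains two
copies of $A$ and two of $B$. Harmonic forms minimize the energy in
their class, so
\begin{equation}\label{rough}
N(a,b)\le\tfrac1{\sqrt3}\bigl(3a^2+(a-b)^2+b^2\bigr).
\end{equation}
In particular, $N(0,1)<1.2$ and $N(1,1)<2.4$.

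On the other hand, the values of $N$ on primitive integral classes,
taken up to sign, are the numbers $|k-m\tau|^2/y$ with $k,m$ coprime. By
Lemma~\ref{tau}, the three smallest are
\[
\frac1y<\frac{|\tau|^2}{y}<\frac{|\tau-1|^2}{y}.
\]
The second of these exceeds $1.4$, and all the values not listed exceed
$2.8$. It follows that
\[
N(0,1)=\frac1y,\qquad N(1,0)\ge\frac{|\tau|^2}{y},\qquad
N(1,1)\le\frac{|\tau-1|^2}{y}.
\]
Since $N$ is a quadratic form, we obtain
\begin{align*}
N(2,3)&=3N(0,1)+6N(1,1)-2N(1,0)\\
&\le\frac{(3-2x)^2}{y}+4y<\frac{2.14^2}{1.345}+5.4<8.81 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $X_K$]
Let $\eta_0$ be the harmonic form on $\T$ with periods $(a,b)=(2,3)$. It
is translation invariant, hence odd. Near the vertex, write $\eta_0=df$
with $f$ linear in the flat coordinate of $\T$ and zero at the vertex.
Let $\chi$ be a rotationally symmetric bump function equal to $1$ near
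the vertex, and put $\eta=\eta_0-d(\chi f)$. As $\chi$ is rescaled to
have smaller and smaller support, the form $d(\chi f)$ stays bounded. By
Lemma~\ref{N}, we can thus arrange that $\int_\T|\eta|^2<8.81$. The form
$\eta$ is odd and vanishes near the vertex, and we transplant it to $X$.

Its edge numbers, given by \eqref{n}, appear in the first row of the
following table. The next two rows define $\eps$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|rrrrr}
\text{type of edge}&1&2&3&4&5\\\hline
n&0&2&-2&-1&3\\
\re\eps&10&2&2&-9&-17\\
\sqrt3\,\im\eps&0&8&-8&19&-11\\\hline
\re\eps+n&10&4&0&-10&-14
\end{array}
\]
Relation \eqref{rel1} holds on each of the three faces \eqref{faces}, so
Lemma~\ref{realize} provides $\zeta$. By Lemma~\ref{loops} and the last
row, the variation $(\zeta,\eta)$ is balanced:
\[
10+0+4-14=0,\qquad 10-10+10-10=0,\qquad 0+0+0+0=0 .
\]
Formula \eqref{h} gives
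\[
h(A)=-\tfrac{172}{3},\qquad h(B)=-\tfrac{20}{3},\qquad h(C)=100,
\]
whence $\sum_Th(T)=24h(A)+24h(B)+8h(C)=-736$. Combining \eqref{D} with
\eqref{energy}, we find
\[
D<-184\sqrt3+36\cdot8.81<-318.6+317.2<0 .
\]
The theorem now follows from Proposition~\ref{second}.
\end{proof}

\begin{remark}
The two terms of $D$ differ by about one percent. In particular, the
piecewise constant form used in \eqref{rough}, whose energy on $\T$ is
$22/\sqrt3\approx12.7$, would not be good enough. This is why the
conformal type of the companion torus is needed.
\end{remark}

\begin{remark}
The metrics constructed on $X_F$ are flat, with the same cone angles as
$\G_0$. Thus $X_F$ is not locally extremal even among nonpositively
curved metrics. Our argument does not decide that restricted question
for $X_K$.
\end{remark}

\end{document}
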